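\documentclass{epl}

\title{The $^3$He mass diffusion coefficient in superfluid $^4$He beyond the $T^{-7}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{$^3$He diffusion beyond the $T^{-7}$ law}

\begin{document}

\maketitle

\begin{abstract}
We have calculated the complete first correction to the $T^{-7}$ law for the mass diffusion coefficient $D$ of $^3$He in superfluid $^4$He. Within phonon kinetic theory, $D=D_0[1+d\tau+O(\tau^2)]$, where $D_0\propto T^{-7}$, $\tau=k_BT/m^*c^2$, and $d$ is given in closed form by zero-temperature properties of the liquid. Earlier treatments of recoil used the scattering amplitude of an atom at rest. The terms omitted in this way are of the same order as those kept, and for a constant effective mass they halve $d$. We also obtain the leading dependence of $D$ on the $^3$He--$^3$He collision rate. The ultradilute value of $D$ exceeds the collision-dominated one by the fraction $\frac{10}{3}\lambda^2\tau^2$, where $\lambda$ is the cubic coefficient of the phonon drag force, also given in closed form.
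\end{abstract}

\section{Introduction}

We have determined the $T^{-6}$ term in the low-temperature expansion of the diffusion coefficient $D$ of $^3$He in superfluid $^4$He, and the part of the $T^{-5}$ term that depends on $^3$He--$^3$He collisions. Lamoreaux \etal\ \cite{lam} measured $D=(1.6\pm0.2)\,T^{-7}$ cm$^2$/s below 0.7 K, with $T$ in kelvin. Their order-of-magnitude kinetic argument gave the prefactor 1.2.

Bowley \cite{bowley} showed that the recoil of the atom makes $DT^7$ vary with temperature. The most complete treatment is that of Baym, Beck and Pethick \cite{bbp1,bbp2,bbp3}. The leading term is
\begin{equation}\label{D0}
D_0=\frac{45\,n^2\hbar^7c^8}{8\pi^5J\,(k_BT)^7},\qquad J=A^2-\tfrac23AB+\tfrac13B^2 ,
\end{equation}
where $n$ is the $^4$He number density, $c$ is the speed of sound, and $A+B\cos\theta$ is the reduced amplitude for a phonon to scatter from an atom at rest \cite{be}. They solved the Fokker--Planck equation in Sonine polynomials and found a relative recoil correction $35.5\,\tau$, independent of concentration. Here $\tau=k_BT/m^*c^2$, and $m^*$ is the $^3$He effective mass.

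These calculations retain the amplitude for an atom at rest, and ref.~\cite{bbp1} notes that the effects of velocity and energy transfer on the amplitude had not been investigated in detail. Since $\langle V^2\rangle/c^2=3\tau$ for a thermal atom of velocity $\mathbf V$, those effects enter at the same order as recoil. Castin \cite{castin}, extending the work of ref.~\cite{np}, derived the long-wavelength amplitude and the $T^8$ drag force for a quasiparticle of any subsonic velocity, but obtained $D$ only to order $T^{-7}$.

Our new results are eqs.~(\ref{main})--(\ref{g}). Like the earlier ones, they rest on quantum hydrodynamics and the Boltzmann equation.

\section{Theory of the kinetic method}

We use units in which $\hbar=k_B=c=m_4=1$, so that $\tau=T/m^*$. As in refs.~\cite{bbp1,bbp2}, the $^3$He is nondegenerate, rotons are absent, and phonon--phonon collisions keep the phonons in equilibrium, with Bose distribution $N(\omega)$. An atom has energy $\epsilon(p)$ and velocity $\mathbf V=\nabla_p\epsilon$. Brackets denote averages over $f_0\propto e^{-\epsilon/T}$, and over phonon directions where these appear.

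The quasiparticle description holds only at low momentum. We therefore restrict $p$ to a ball $p\le p_*$, with $p_*$ a small fixed fraction of $m^*c$, and use a fixed cutoff on phonon momenta. Exponentially small terms produced by these cutoffs are dropped.

Let a phonon $(\omega,\mathbf q)$ scatter to $(\omega',\mathbf q')$ with amplitude $\mathcal T$. The atom gains momentum $\mathbf k=\mathbf q-\mathbf q'$ and energy $\nu=\omega-\omega'$, at the rate
\begin{equation}\label{W}
W(\mathbf p\to\mathbf p')=\int\frac{d^3q\,d^3q'}{(2\pi)^5}\,|\mathcal T|^2N(\omega)[1+N(\omega')]\,
\delta(\epsilon_{p'}-\epsilon_p-\nu)\,\delta^3(\mathbf p'-\mathbf p-\mathbf k).
\end{equation}
The phonon collision operator is
\[
L\phi(\mathbf p)=\int d^3p'\,W(\mathbf p\to\mathbf p')\,[\phi(\mathbf p)-\phi(\mathbf p')].
\]
It is symmetric and non-negative by detailed balance, and $\mathbf F=-L\mathbf p$ is the mean force on the atom.

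The concentration $X$ enters our model only through the linearized $^3$He--$^3$He collision operator $K$. This operator is symmetric and non-negative, and it annihilates $1$, $\mathbf p$ and $\epsilon$. We need not know its form, and all error estimates below are uniform in $K$. The Boltzmann equation gives
\begin{equation}
D=\langle V_z\,(L+K)^{-1}V_z\rangle .
\end{equation}

Define
\begin{equation}\label{Dinf}
D_\infty=\frac{T^2}{\langle p_zLp_z\rangle}=\frac{6T^2}{\langle\int d^3p'\,k^2W\rangle},
\qquad R=V_z+\frac{D_\infty}{T}F_z .
\end{equation}
Because $\langle p_zV_z\rangle=T$, we have $\langle p_zR\rangle=0$. Because $Kp_z=0$, we have $V_z=(D_\infty/T)(L+K)p_z+R$. Together these give
\begin{equation}\label{split}
D=D_\infty+\langle R\,(L+K)^{-1}R\rangle .
\end{equation}
Thus $D\ge D_\infty$, and $D$ falls monotonically to $D_\infty$ as the $^3$He--$^3$He collision rate grows. The quantity $D_\infty$ is the drifting-Maxwellian value used in ref.~\cite{bbp1}. We shall need the first term of eq.~(\ref{split}) to relative order $\tau$, and the second at its leading order.

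\section{Description of the scattering amplitude}

The long-wavelength amplitude is known \cite{castin}. We rederive it in a form suited to $^3$He, using the point-particle method of ref.~\cite{np}, and then check that its corrections do not reach the order we need.

Write the superfluid velocity as $\mathbf v_s=\nabla\vartheta$, and the local shift of the $^4$He chemical potential as $Y=-\partial_t\vartheta-v_s^2/2$. The Lagrangian density of the liquid is its pressure,
\begin{equation}\label{bulk}
n\left[Y+\tfrac12Y^2+\tfrac16(1-2u)Y^3+\dots\right],\qquad u=\frac{d\ln c}{d\ln n}.
\end{equation}
By Galilean invariance, the Lagrangian of the atom depends on $Y$ and on its velocity $\mathbf w$ relative to the superfluid:
\begin{equation}\label{ell}
\ell=-aY-\tfrac12AY^2+\tfrac12\left(m^*+m_YY+\tfrac12m_{YY}Y^2\right)w^2+\tfrac14\kappa w^4+\dots
\end{equation}
The coefficients are
\begin{equation}
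a=1+\alpha-m_3,\quad A=n\frac{d\alpha}{dn},\quad m_Y=n\frac{dm^*}{dn},\quad
m_{YY}=n^2\frac{d^2m^*}{dn^2}+(1-2u)m_Y ,
\end{equation}
where $\alpha$ is the fractional excess volume of a $^3$He atom. The constant $\kappa$ is defined by $\epsilon=\epsilon_0+p^2/2m^*-\kappa p^4/4m^{*4}+\dots$. The bare mass $m_3$ appears in $a$ because the bare kinetic energy equals $m_3w^2/2+m_3Y$ plus a total time derivative.

At $Y=0$ and $\mathbf w=\mathbf V$, put
\[
\mathcal N=-\partial_Y\ell,\quad \mathcal A=-\partial_Y^2\ell,\quad \mathbf P=\partial\ell/\partial\mathbf w,\quad
\mathbf G=\partial_Y\mathbf P,\quad \mathsf M=\partial\mathbf P/\partial\mathbf w .
\]
Let $\mathbf e,\mathbf e'$ be the phonon directions, and let $\mu=\mathbf e\cdot\mathbf e'$, $x=\mathbf e\cdot\mathbf V$ and $x'=\mathbf e'\cdot\mathbf V$. Up to a phase, a phonon carries $(Y,\mathbf v_s)=(\omega,\mathbf q)/\sqrt{2n\omega}$. We write $\mathcal T=\sqrt{\omega\omega'}\,\mathcal M/2n$. Then $-\omega\omega'\mathcal M$ is the part of the Lagrangian bilinear in the two waves $(\omega,\mathbf q)$ and $(\omega',\mathbf q')$. There are three contributions to $\mathcal M$.

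First, expanding $\ell$ on the unperturbed trajectory gives
\[
\mathcal A+\mathbf G\cdot(\mathbf e+\mathbf e')-\mathcal N\mu-\mathbf e\cdot\mathsf M\mathbf e' .
\]

Second, each wave shakes the atom at the frequency $\Omega=\omega(1-x)=\omega'(1-x')$. The Euler--Lagrange equation gives a force of amplitude $\omega\Omega\mathbf h$, where
\[
\mathbf h=\mathsf M\mathbf e-\mathbf G+s\mathbf e,\qquad s=\frac{\mathcal N+\mathbf P\cdot\mathbf e}{1-x}.
\]
Eliminating the resulting displacement contributes $\mathbf h\cdot\mathsf M^{-1}\mathbf h'$.

Third, the moving atom carries a field with Fourier components
\[
(Y,\mathbf v_s)=(\nu,\mathbf k)\,\frac{\mathcal N\nu+\mathbf P\cdot\mathbf k}{n(\nu^2-k^2)},\qquad \nu=\mathbf k\cdot\mathbf V .
\]
The cubic terms of eq.~(\ref{bulk}) couple a field $(\nu,\mathbf k)$ to the two waves with strength
\[
n\omega\omega'\left[(1-2u)\nu-(\mathbf e+\mathbf e')\cdot\mathbf k-\mu\nu\right]=-2n\omega\omega'\nu(u+\mu).
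\]
Adding the three contributions,
\begin{equation}\label{M}
\mathcal M=\mathcal A+(s+s'-\mathcal N)\mu+(s\mathbf e-\mathbf G)\cdot\mathsf M^{-1}(s'\mathbf e'-\mathbf G)
-2(u+\mu)\frac{\nu(\mathcal N\nu+\mathbf P\cdot\mathbf k)}{k^2-\nu^2}.
\end{equation}

A correction to $\mathcal M$ linear in $q$ would affect $D$ at order $\tau$. None occurs if $\mathbf V$ is evaluated at the mean momentum $\mathbf P=(\mathbf p+\mathbf p')/2$. The reason is crossing symmetry, as in the low-energy theorem for Compton scattering \cite{low}.

Couplings to the nuclear spin are negligible. Parity then requires each term of the Hamiltonian to contain an even number of factors from $(\mathbf p,\mathbf v_s,\nabla)$. Time reversal requires an even number from $(\mathbf p,\mathbf v_s,\partial_t)$. Derivatives of $Y$ and $\mathbf v_s$ therefore occur in pairs. It follows that the contact and phonon-exchange diagrams are even under reversal of all phonon frequencies and momenta at fixed $\mathbf P$.

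In the diagram with absorption first, the two vertices are evaluated at the mean atomic momenta $\mathbf P+\mathbf q'/2$ and $\mathbf P+\mathbf q/2$. Its energy denominator is
\[
\tfrac12(\omega+\omega')+\tfrac12\left[\epsilon(\mathbf P+\tfrac12\mathbf k)+\epsilon(\mathbf P-\tfrac12\mathbf k)\right]
-\epsilon\big(\mathbf P+\tfrac12(\mathbf q+\mathbf q')\big).
\]
The same reversal turns this into the diagram with emission first, so their sum is also even. The kinematic relations $\omega=q+O(q^3)$ and $\nu=\mathbf k\cdot\mathbf V+O(k^3)$ likewise have only corrections of relative order $q^2$.

The error in eq.~(\ref{M}) is thus $O(q^2)$, which is $O(\tau^2)$ for thermal phonons. Phonon loops, once measured parameters are used in $\ell$, cost a factor $q^3/n$ or smaller.

To expand in $\mathbf V$, define
\begin{equation}
r=a/m^*,\quad \beta=a+m^*,\quad B=r\beta,\quad C=(1+r)\beta,\quad E=-rm_Y .
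\end{equation}
Through second order,
\[
\mathcal N=a-\tfrac12m_YV^2,\quad \mathcal A=A-\tfrac12m_{YY}V^2,\quad \mathbf G=m_Y\mathbf V,
\]
\[
\mathsf M=m^*+\kappa(V^2+2\mathbf V\mathbf V),\quad s=a+\beta x+\beta x^2-\tfrac12m_YV^2 .
\]
The terms of order $V^0$, $V^1$ and $V^2$ in $\mathcal M$ are then
\begin{eqnarray}
\mathcal M_0&=&A+B\mu,\qquad \mathcal M_1=(x+x')(E+C\mu),\label{M01}\\
\mathcal M_2&=&\left[\frac{m_Y^2}{m^*}-\frac{m_{YY}}2-(r+\tfrac12)m_Y\mu\right]V^2+C\mu(x^2+xx'+x'^2)\nonumber\\
&&{}-(1+r)m_Y(x^2+x'^2)-r^2\kappa(\mu V^2+2xx')-2\beta(u+\mu)(\hat{\mathbf k}\cdot\mathbf V)^2 .\label{M2}
\end{eqnarray}
The term $\mathcal M_0$ is the Baym--Ebner amplitude \cite{be}.

A further check is provided by the dark soliton of the one-dimensional Gross--Pitaevskii equation, which reflects no phonons. Up to a common factor its parameters are $(a,A,m^*,m_Y,m_{YY},\kappa)=(2,1,-4,-2,1,\frac23)$, and $u=\frac12$. For backscattering, $\mu=-1$ and $x=-x'=V$, and eqs.~(\ref{M01}) and (\ref{M2}) do vanish.

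\section{Results}

We assume $A+B\ne0$, as is the case in helium. Define
\[
\tilde J=\tfrac43A^2-\tfrac43AB+\tfrac8{15}B^2,\quad S_0=A-\tfrac13B,\quad S_1=\tfrac13(B-A),\quad S_2=\tfrac13A-\tfrac15B .
\]
For every $^3$He--$^3$He collision rate,
\begin{equation}\label{main}
D=D_0\left[1+d\,\tau+O(\tau^2)\right],\qquad
d=\left(\frac{100\pi^2}{33}-5\right)\frac{\tilde J}{J}-2-\frac HJ ,
\end{equation}
where
\begin{eqnarray}
H&=&\tfrac43E(A+E)+\tfrac4{15}C(B+C)+2(a_0S_0+a_1S_1+CS_2),\label{H}\\
a_0&=&3m_Y^2/m^*-\tfrac32m_{YY}-2(1+r)m_Y-2\beta u,\nonumber\\
a_1&=&2B-3(r+\tfrac12)m_Y-5r^2\kappa .\nonumber
\end{eqnarray}
The term $H$ contains the whole effect of the velocity dependence of the amplitude.

The collision rate first enters one order later:
\begin{equation}\label{second}
\frac{D}{D_\infty}=1+\frac{10}{3}\,g\,\lambda^2\tau^2+O(\tau^3),\qquad
\lambda=\frac65+\frac{3\tilde J}{J}+\frac{\tilde H}{5J},
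\end{equation}
where
\begin{eqnarray}
\tilde H&=&\tfrac43E(3A+E)+\tfrac4{15}C(3B+C)+2(b_0S_0+b_1S_1),\label{Ht}\\
b_0&=&5m_Y^2/m^*-\tfrac52m_{YY}-4(1+r)m_Y+2r^2\kappa-6\beta u,\nonumber\\
b_1&=&3B-3\beta-(3r+\tfrac12)m_Y-9r^2\kappa .\nonumber
\end{eqnarray}
The crossover function $g$ runs from 1 for $K=0$ to 0 for rapid collisions. Up to terms of order $\tau$ it obeys
\begin{equation}\label{g}
\frac1{1+\gamma_1/3\gamma}\le g\le\frac1{1+\gamma_2/3\gamma},\qquad
\gamma_1=\frac{\langle\psi K\psi\rangle}{\langle\psi^2\rangle},\quad
\gamma_2=\frac{\langle\psi^2\rangle}{\langle\psi K^{-1}\psi\rangle}.
\end{equation}
Here $\gamma=T/m^*D_0$ is the phonon friction rate. The function $\psi=p_z(p^2/m^*T-y_0)$ is the heat-flow mode, with $y_0=5+O(\tau)$ chosen so that $\langle\psi p_z\rangle=0$.

The rates $\gamma_1$ and $\gamma_2$ are the first Chapman--Enskog and the exact relaxation rates for heat conduction in the $^3$He gas. For a constant isotropic cross section they differ by about 2.5\% \cite{cc}, so eq.~(\ref{g}) nearly fixes $g$. Phonon dispersion and gradient couplings affect $D$ itself at order $\tau^2$, but they drop out of the ratio (\ref{second}) at that order.

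At zero pressure we take $\alpha=0.284$, $A=-1.2$, $m^*=2.34\,m_3$ and $u=2.84$, essentially the values of ref.~\cite{bbp2}. Then $\tau=T/48$ K and $D_0=0.64\,T^{-7}$ cm$^2$/s. Without $H$, eq.~(\ref{main}) gives $d=36.0$, close to the 35.5 quoted there. The complete coefficients are
\begin{eqnarray}
d&=&18.0-2.3\,m_Y+2.2\,m_Y^2-2.0\,m_{YY}+0.27\,\kappa,\\
\lambda&=&16.0+1.35\,m_Y-0.74\,m_Y^2+0.66\,m_{YY}-0.14\,\kappa .
\end{eqnarray}
For a parabolic spectrum with constant mass, the velocity dependence halves $d$. This is mainly due to the last term of eq.~(\ref{M}).

Representative values for helium are $m_Y\approx2$, from the pressure dependence of $m^*$ \cite{krot}, and $\kappa\approx4$, from the spectrum \cite{fp}. The curvature $m_{YY}$ is less certain. If $m^*$ is linear in pressure, then $m_{YY}=2$, $d\approx19$ and $\lambda\approx16$. If it is linear in density, then $m_{YY}=-9.4$, $d\approx42$ and $\lambda\approx9$.

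At 0.45 K, the correction in eq.~(\ref{second}) is then between 2\% and 8\% for $g=1$. With the $^3$He--$^3$He mean free path of ref.~\cite{bbp2}, $g=\frac12$ at $X\approx3\times10^{-6}$. The measurements of ref.~\cite{lam} at this temperature therefore lie on the collision-dominated side of the crossover. The neutron electric dipole moment experiment, at $X\sim10^{-10}$ \cite{bbp3}, lies on the other side.

These numbers are only indicative at 0.45 K, where higher orders in $\tau$ are not negligible. We do not claim that they account for the measured prefactor 1.6, whose interpretation also involves the temperature gradients in the cell \cite{bbp1}.

\section{Microscopic theory of the corrections}

Put $\sigma=(x+x')/2$, $\delta=(x-x')/2$, $\omega=Q(1+\eta)$ and $\omega'=Q(1-\eta)$. Energy conservation gives
\begin{equation}
\eta=\frac{\delta}{1-\sigma},\qquad k^2=2Q^2\left[1-\mu+\eta^2(1+\mu)\right].
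\end{equation}
The phase space in eq.~(\ref{W}) becomes
\begin{equation}\label{phase}
\int\frac{d^3q\,d^3q'}{(2\pi)^5}\,\delta(\nu-\mathbf k\cdot\mathbf V)\,|\mathcal T|^2\,(\cdots)
=\frac1{8\pi^3n^2}\left\langle\int_0^\infty dQ\,\frac{Q^6(1-\eta^2)^3}{1-\sigma}\,\mathcal M^2\,(\cdots)\right\rangle .
\end{equation}
The direction $\hat{\mathbf k}$ is parallel to $(\mathbf e-\mathbf e')+\eta(\mathbf e+\mathbf e')$, and $\eta$ is proportional to $|\mathbf e-\mathbf e'|$. The integrands are therefore smooth in $\mathbf V$, uniformly in the angles and including forward scattering. The Bose factors control large $Q$, so we may expand under the integrals.

\emph{The collision-dominated limit.} Detailed balance and an expansion about $\mathbf P$ give
\begin{equation}
f_0(p)N(\omega)[1+N(\omega')]=\frac{\sqrt{f_0(p)f_0(p')}}{4\sinh(\omega/2T)\sinh(\omega'/2T)}
=f_0(P)\,\frac{1-k^2/8m^*T+O(\tau^2)}{2[\cosh y-\cosh\eta y]},
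\end{equation}
with $y=Q/T$. Expanding the denominator to order $\eta^2$, we need the integrals
\[
\int_0^\infty\frac{y^j\,dy}{4\sinh^2(y/2)}=j!\,\zeta(j),\qquad
\int_0^\infty\frac{y^{10}\,dy}{16\sinh^4(y/2)}=\frac{10!}{6}\left[\zeta(8)-\zeta(10)\right].
\]
Let $z=\zeta(10)/\zeta(8)=10\pi^2/99$. Equations (\ref{Dinf}) and (\ref{phase}) then give
\begin{eqnarray}
J\frac{D_0}{D_\infty}&=&\Big\langle(1-\mu)\mathcal M^2\Big[1+\sigma+\sigma^2+(12-15z)\delta^2-\tfrac{45}2z\tau(1-\mu)\Big]\nonumber\\
&&{}+(1+\mu)\,\delta^2\mathcal M^2\Big\rangle+O(\tau^2).\label{trace}
\end{eqnarray}
Terms odd in $\mathbf V$ average to zero, so no half-integer powers of $\tau$ arise. Since $\langle V_iV_j\rangle=\tau\delta_{ij}+O(\tau^2)$, the quadratic terms are averaged by the first row of the following table.
\begin{center}
\begin{tabular}{lcccccc}
 & $V^2$ & $\sigma^2$ & $\delta^2$ & $x^2+x'^2$ & $xx'$ & $(\hat{\mathbf k}\cdot\mathbf V)^2$\\ \hline
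thermal, in units of $\tau$ & 3 & $\frac{1+\mu}2$ & $\frac{1-\mu}2$ & 2 & $\mu$ & 1\\
weight $\delta^2$, in units of $V^2/5$ & 5 & $\frac{1+\mu}2$ & $\frac{3(1-\mu)}2$ & $4-2\mu$ & $2\mu-1$ & 3
\end{tabular}
\end{center}
The remaining average is over $\mu$, uniform on $[-1,1]$, for which
\[
\langle(1-\mu)\mathcal M_0^2\rangle=J,\qquad \langle(1-\mu)^2\mathcal M_0^2\rangle=\tilde J,\qquad
\langle(1-\mu)\mu^j\mathcal M_0\rangle=S_j .
\]
The terms of eq.~(\ref{trace}) proportional to $\mathcal M_0^2$ sum to $J+\tau[2J+(5-30z)\tilde J]$.

The other terms are $\langle(1-\mu)(2\sigma\mathcal M_0\mathcal M_1+\mathcal M_1^2+2\mathcal M_0\mathcal M_2)\rangle$. The table turns $\mathcal M_2$ into $\tau(a_0+a_1\mu+C\mu^2)$, so they equal
\begin{eqnarray*}
&&2\tau\left\langle(1-\mu^2)\left[\mathcal M_0(E+C\mu)+(E+C\mu)^2\right]\right\rangle\\
&&\qquad{}+2\tau\left\langle(1-\mu)\mathcal M_0(a_0+a_1\mu+C\mu^2)\right\rangle=\tau H ,
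\end{eqnarray*}
where we used $\langle1-\mu^2\rangle=\frac23$ and $\langle(1-\mu^2)\mu^2\rangle=\frac2{15}$. As $30z=100\pi^2/33$, we obtain $D_\infty=D_0[1+d\tau+O(\tau^2)]$.

\emph{The drag force.} After phonon momenta are rescaled by $T$, the vector $\mathbf F/T^8$ has a Taylor expansion in $\mathbf V$ and $T$. By isotropy,
\begin{equation}\label{force}
\mathbf F=-\gamma m^*\mathbf V\left[1+c_1\tau+\lambda V^2+O(\tau^2+V^4)\right].
\end{equation}
The constant $c_1$ will not be needed, and $\lambda$ can be found in the limit of no recoil.

In that limit the kernel is symmetric under exchange of the two phonons, while $\nu=2Q\eta$ is odd. In $\mathbf F\cdot\mathbf V=\int d^3p'\,\nu W$ we may therefore replace $N(\omega)[1+N(\omega')]$ by $\frac12[N(\omega)-N(\omega')]$. The $Q$ integral of this difference is proportional to $(1+\eta)^{-8}-(1-\eta)^{-8}=-16\eta(1+15\eta^2+\dots)$. Hence
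\begin{equation}
\mathbf F\cdot\mathbf V=-\frac{16\pi^5T^8}{15n^2}\left\langle\delta^2\,(1+3\sigma+6\sigma^2+12\delta^2+\dots)\,\mathcal M^2\right\rangle .
\end{equation}
The leading term gives $\gamma m^*=8\pi^5JT^8/45n^2=T/D_0$, as required.

For the next term we average over the direction of $\mathbf V$ with weight $\delta^2$. The vectors $\mathbf e+\mathbf e'$ and $\mathbf e-\mathbf e'$ are orthogonal, and a random unit vector $\hat v$ has $\langle\hat v_1^2\rangle=\frac13$, $\langle\hat v_1^4\rangle=\frac15$ and $\langle\hat v_1^2\hat v_2^2\rangle=\frac1{15}$. This yields the second row of the table, which turns $\mathcal M_2$ into $(b_0+b_1\mu)V^2/5$. Therefore
\begin{eqnarray*}
5J\lambda&=&\left\langle(1-\mu)\mathcal M_0^2\,[6+15(1-\mu)]\right\rangle
+\left\langle(1-\mu^2)\left[6\mathcal M_0(E+C\mu)+2(E+C\mu)^2\right]\right\rangle\\
&&{}+2\left\langle(1-\mu)\mathcal M_0(b_0+b_1\mu)\right\rangle\;=\;6J+15\tilde J+\tilde H ,
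\end{eqnarray*}
which is the value of $\lambda$ stated in eq.~(\ref{second}).

\emph{A lower bound on the relaxation rate.} To control the last term of eq.~(\ref{split}), we must exclude modes much slower than $\gamma$. In this paragraph $\gtrsim$ and $\lesssim$ hide positive constants independent of $T$.

For $k\le2T$, keep in eq.~(\ref{W}) only phonons with $\Lambda T\le\omega\le2\Lambda T$, where $\Lambda$ is large and fixed. These scatter through small angles, so $\mathcal M$ is close to $A+B\neq0$. Using $d^3q=(2\pi/k)\,qq'\,dq\,dq'$ at fixed $\mathbf k$, we find $W\gtrsim T^5/k\gtrsim T^4$.

Take a smooth probability density $\chi$ supported in the unit ball, and define the smoothed function
\[
\bar\phi(\mathbf p)=T^{-3}\int d^3p'\,\chi\!\left(\frac{\mathbf p'-(1-T/p_*)\mathbf p}{T}\right)\phi(\mathbf p') .
\]
Only points with $p'\le p_*$ and $|\mathbf p'-\mathbf p|\le2T$ contribute. Since $\int\chi=1$ and $\int\nabla\chi=0$, the Cauchy--Schwarz inequality gives
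\[
|\bar\phi-\phi|^2+T^2|\nabla\bar\phi|^2\lesssim T^{-3}\int_{|\mathbf p'-\mathbf p|\le2T}d^3p'\,[\phi(\mathbf p')-\phi(\mathbf p)]^2 .
\]
By the bound on $W$, the thermal average of the right side is $\lesssim T^{-7}\langle\phi L\phi\rangle$.

The Brascamp--Lieb inequality \cite{bl} states that a probability density proportional to $e^{-U}$ on a convex set, with Hessian $U''\ge b>0$, satisfies $\mathrm{Var}\,\bar\phi\le b^{-1}\langle|\nabla\bar\phi|^2\rangle$. Here $U=\epsilon/T$, so $b\gtrsim1/T$. Consequently $\mathrm{Var}\,\phi\lesssim T^{-8}\langle\phi L\phi\rangle$. On functions of zero mean we thus have
\begin{equation}\label{gap}
L+K\ge L\gtrsim\gamma .
\end{equation}

\emph{The remainder.} Insert eq.~(\ref{force}) in the definition of $R$. Because $D_\infty\gamma m^*/T=1+O(\tau)$, we get $R=V_z(c_2\tau-\lambda V^2)+O(\tau^{5/2})$ for some constant $c_2$. Errors are measured here in the norm $\langle(\cdot)^2\rangle^{1/2}$. The condition $\langle p_zR\rangle=0$ fixes $c_2=5\lambda+O(\tau)$, so
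\begin{equation}
R=-\frac{\lambda\tau}{m^*}\,\psi+O(\tau^{5/2}),\qquad \langle\psi^2\rangle=10\,m^*T\,[1+O(\tau)] .
\end{equation}
Now define $g=3\gamma\langle\psi(L+K)^{-1}\psi\rangle/\langle\psi^2\rangle$. Using eq.~(\ref{gap}) to bound the error terms, and $D_0=\tau/\gamma$, eq.~(\ref{split}) becomes
\begin{equation}
D-D_\infty=\frac{10}{3}\,g\,\lambda^2\tau^2D_0+O(\tau^3D_0).
\end{equation}
Since $g$ is bounded, this establishes eq.~(\ref{second}) and extends eq.~(\ref{main}) from $D_\infty$ to $D$.

It remains to bound $g$. As $\psi$ is a cubic polynomial, $L\psi$ involves only the first three moments of $\mathbf k$ with weight $W$. The first two are $-\gamma\mathbf p$ and $2\gamma m^*T\delta_{ij}$, each up to a relative error $O(\tau+V^2)$. The third is $O(T^{10}V)$ by isotropy. Up to a relative error $O(\tau)$ in norm, we therefore recover the Sonine eigenvalue found in ref.~\cite{bbp2}:
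\[
L\psi=\gamma\,(\mathbf p\cdot\nabla_p-m^*T\nabla_p^2)\psi=3\gamma\psi .
\]
With eq.~(\ref{gap}), this gives $\langle\psi L^{-1}\psi\rangle=[1+O(\tau)]\langle\psi^2\rangle/3\gamma$, so $g=1+O(\tau)$ for $K=0$.

The lower bound in eq.~(\ref{g}) follows from the Cauchy--Schwarz inequality
\[
\langle\psi^2\rangle^2\le\langle\psi(L+K)\psi\rangle\,\langle\psi(L+K)^{-1}\psi\rangle .
\]
For the upper bound, split the source $\psi$ into $t\psi$ and $(1-t)\psi$ in the variational formula:
\begin{eqnarray*}
\langle\psi(L+K)^{-1}\psi\rangle&=&\sup_\phi\left[2\langle\psi\phi\rangle-\langle\phi L\phi\rangle-\langle\phi K\phi\rangle\right]\\
&\le&t^2\langle\psi L^{-1}\psi\rangle+(1-t)^2\langle\psi K^{-1}\psi\rangle .
\end{eqnarray*}
Minimizing over $t$ gives the upper bound in eq.~(\ref{g}).

\section{Conclusion}

We have obtained the full $T^{-6}$ term of the phonon-limited $^3$He diffusion coefficient. It is fixed by the equation of state and by the density dependence of the $^3$He spectrum, and it contains contributions comparable to the recoil term calculated previously. The same quantities fix the leading difference between the ultradilute and collision-dominated values of $D$. Turning these results into precise numbers requires better values of $d\alpha/dn$ and $d^2m^*/dn^2$.

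\end{document}
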